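# The computational threshold for model selection and structure specification in ultra-high dimensional generalised semi-varying coefficient models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penalisation and screening replace best subset selection because they can be computed. We ask how many observations this replacement costs. For generalised semi-varying coefficient models with $s$ significant covariates among $d$ independent Gaussian ones, we identify a sharp threshold $n^*=2s\log(d/s)/I^*$, where $I^*$ is an explicit marginal Fisher information. Above $n^*$, iterative marginal screening selects almost all significant covariates and separates the constant coefficients from the functional ones. Below $n^*$, every estimator that is a polynomial of degree at most $s^c$ in the covariates fails, however it depends on the responses. The result covers linear, logistic and Poisson regression, every polynomial sparsity level, and exponentially large $d$. For sparse linear regression it establishes, in the low-degree framework, the conjectured barrier for selection with the exact constant 2. For sufficiently sparse linear models, a reduction from negatively spiked sparse principal component analysis gives the same constant for all polynomial-time algorithms, provided that problem is hard.

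## 1. Introduction

Much of high-dimensional model selection is a response to the cost of searching over subsets. The LASSO [Tibshirani (1996)], the SCAD [Fan and Li (2001)] and sure independence screening [Fan and Lv (2008), Fan and Song (2010)] avoid this search. Local linear approximation then turns a LASSO estimate into an oracle estimate [Fan, Xue and Zou (2014)]. These methods need a sample size of order at least $s\log(d/s)$ in their standard guarantees, whereas exhaustive search can succeed with far fewer observations. It is natural to ask whether a better penalty, or any other feasible method, could close the difference.

We study this question for the generalised semi-varying coefficient models (GSVCMs) of Li, Ke and Zhang (2015). Given an index variable $U$ and covariates $X=(x_1,\ldots,x_d)^{\mathrm T}$, the response $y$ has log density

$$
\ell(\eta,y)\qquad\text{with}\qquad \eta=\sum_{j=1}^d a_j(U)x_j. \tag{1.1}
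$$

Each $a_j(\cdot)$ is zero, a nonzero constant or a nonconstant function, and the task is to decide which. Li, Ke and Zhang (2015) combine a local LASSO with weighted group penalties, and prove the oracle property when $s$ grows slowly. Fan, Ma and Dai (2014) study screening for varying coefficient models. Statistical limits of selection in related models are given by Comminges and Dalalyan (2012) and Butucea and Stepanova (2017); see also Zhang, Liu and Yang (2026) for correlated designs. These results do not locate the limit of feasible methods.

That limit has been in question even for linear regression with equal nonzero coefficients and independent Gaussian covariates. When the noise is small, $\ell_1$ minimisation needs about $2s\log(d/s)$ observations [Donoho and Tanner (2009)]. Exhaustive search needs fewer, by a factor logarithmic in the signal-to-noise ratio [Reeves, Xu and Zadik (2019)]. Gamarnik and Zadik (2022) conjectured that this gap is computational. They, and Chen, Sheehan and Zadik (2024), proved barriers for local search methods.

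The closest result to ours is that of Bandeira et al. (2022); see also Arpino and Venkataramanan (2023). For $s=d^{\vartheta}$ they show that marginal screening succeeds above $2s\log(d/s)$. They also show that low-degree polynomials cannot *test* for the presence of a signal below $R(\vartheta)s\log(d/s)$. However, $R(\vartheta)<2$ for every $\vartheta>0$, and $R(\vartheta)=0$ for $\vartheta\ge1/2$. Testing is easy above this level, so it cannot locate the threshold for selection.

In this paper, we determine the low-degree threshold for selection itself, for every $\vartheta\in(0,1)$ and for GSVCMs with a general concave log-likelihood. When the coefficients have different sizes and shapes, we show that iterative screening finds the covariates in a definite order, and that low-degree polynomials cannot proceed beyond the point where it stops. We also give a reduction with the sharp constant, which applies to arbitrary algorithms. To our knowledge, both lower bounds are new already for the linear model.

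The main step is an exact decomposition of the model. We hide each significant covariate in a list of insignificant ones whose marginal scores have the same conditional law, and disclose the lists. This removes the first-order signal, which is responsible for the constant 2. What remains is weak by a polynomial factor, so crude estimates suffice.

Several ingredients come from earlier work. The use of joint cumulants to bound low-degree estimators is due to Schramm and Wein (2022); Sohn and Wein (2025) obtain sharp constants in other models by a different route. Their additive Gaussian noise is absent here, and we replace it by a Markov inequality for log-concave laws. The splitting of a Gaussian law is a rejection sampling device of the kind used by Brennan, Bresler and Huleihel (2018). Conditional moments of the linear predictor given the response also govern the lower bounds of Damian et al. (2024). The screening procedure is a version of that of Fan, Samworth and Wu (2009).

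Section 2 introduces the model and the procedure. Section 3 states the asymptotic results, and Section 4 works out some examples. The regularity conditions are collected in Appendix A. Appendices B and C contain the proofs of the main and auxiliary results, respectively.

## 2. Model and structure specification method

Throughout, $L=\log(d/s)$, $\|\cdot\|$ is the Euclidean norm of a vector or array, and $1_A$ is the indicator vector of a set $A$. The letters $c$ and $C$ denote positive constants which do not depend on $n$.

### 2.1. The model

We observe $n$ independent copies $(U_i,X_i,y_i)$ of $(U,X,y)$ from (1.1), where $U\in[0,1]$ and $X\sim\mathsf N(0,I_d)$ are independent.

Fix bounded functions $\phi_1,\ldots,\phi_r$, called profiles, and positive rational numbers $\pi_1,\ldots,\pi_r$ with sum one. There are unknown disjoint sets $S_1,\ldots,S_r\subset\{1,\ldots,d\}$ with $|S_k|=\pi_ks$, and

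$$
a_j(\cdot)=s^{-1/2}\phi_k(\cdot)\quad\text{for } j\in S_k,\qquad a_j(\cdot)\equiv0\quad\text{for } j\notin S=\bigcup_k S_k. \tag{2.1}
$$

We say that $j\in S_k$ has type $k$. Some profiles may be constant and others not, so recovering the sets $S_k$ both selects the variables and specifies the structure. The scaling in (2.1) keeps the law of $(U,\eta,y)$ fixed as $s$ grows.

In the lower bounds, $(S_1,\ldots,S_r)$ is drawn uniformly at random and the profiles are known. These bounds therefore apply also in the worst case, and when the profiles are unknown.

### 2.2. Marginal information

Let $q(\eta,y)=\partial\ell(\eta,y)/\partial\eta$. For a nonempty set $B$ of types, to be thought of as those not yet found, put

$$
S_B=\bigcup_{k\in B}S_k,\qquad \eta_B=\sum_{j\in S_B}a_j(U)x_j,\qquad \sigma_B^2(u)=\sum_{k\in B}\pi_k\phi_k^2(u).
$$

Once the other types are found, we know $O_B=(U,y,\eta-\eta_B)$. Define

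$$
\zeta_B=\mathsf E[q(\eta,y)\mid O_B],\qquad I_k(B)=\mathsf E[\phi_k^2(U)\zeta_B^2]. \tag{2.2}
$$

Thus $\zeta_B$ is the score after the covariates in $S_B$ have been integrated out.

We order the types greedily. Start with $B_1=\{1,\ldots,r\}$. For $t=1,\ldots,r$, let $k_t$ maximise $I_k(B_t)$ over $k\in B_t$, and put $B_{t+1}=B_t\setminus\{k_t\}$. Write

$$
I_t=I_{k_t}(B_t),\qquad I^*=\min_{1\le t\le r}I_t,\qquad n^*=\frac{2sL}{I^*}. \tag{2.3}
$$

We suppose that $n/(sL)\to\kappa\in(0,\infty)$. Let $t^*$ be the first $t$ with $\kappa I_t\le2$, and let $t^*=r+1$ if there is none.

### 2.3. Iterative marginal screening

Fix $t<t^*$, and write $B=B_t$ and $k=k_t$. For a function $\psi$ of $O_B$, define

$$
\theta_l(\psi)=\mathsf E[\phi_k\phi_l\zeta_B\psi],\qquad V(\psi)=\mathsf E[\phi_k^2\psi^2].
$$

For $\psi=\zeta_B$ we have $\theta_k=V=I_t>\sqrt{2I_t/\kappa}$. For $l\in B\setminus\{k\}$, Assumption 2 gives

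$$
2\theta_l(\zeta_B)=I_k(B)+I_l(B)-\mathsf E[(\phi_k-\phi_l)^2\zeta_B^2]<2I_t.
$$

Bounded Lipschitz functions are dense in $L_2$. We can therefore fix such a function $\psi_t$ and a number $\lambda_t$ for which

$$
\max\Big\{\sqrt{2V(\psi_t)/\kappa},\ \max_{l\in B\setminus\{k\}}\theta_l(\psi_t)\Big\}<\lambda_t<\theta_k(\psi_t). \tag{2.4}
$$

For $t=1,\ldots,t^*-1$, carry out the following steps.

*Step 1.* Compute the fitted contribution of the covariates already selected,

$$
\widehat o_i=s^{-1/2}\sum_{t'<t}\phi_{k_{t'}}(U_i)\sum_{j\in\widehat S_{t'}}x_{ij}.
$$

*Step 2.* Compute the marginal scores

$$
\widehat T_j=\frac{\sqrt s}{n}\sum_{i=1}^n\phi_{k_t}(U_i)\,\psi_t(U_i,y_i,\widehat o_i)\,x_{ij}.
$$

*Step 3.* Let $\widehat S_t$ consist of the indices not yet selected for which $\widehat T_j>\lambda_t$, and assign them type $k_t$.

The procedure takes $O(nd)$ arithmetic operations and function evaluations. It uses the profiles, and serves as a benchmark for the lower bounds.

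## 3. Asymptotic theory

We call $f=(f_1,\ldots,f_d)^{\mathrm T}$ an *estimator of degree $D$* if each $f_j$ is a polynomial of total degree at most $D$ in the variables $x_{ij'}$. Its coefficients may be arbitrary measurable functions of $(U_i,y_i)_{i\le n}$. We start with the performance of screening.

**Theorem 3.1.** *Suppose that Assumptions 1–3 in Appendix A hold.*

*(i) For every $t<t^*$, $|\widehat S_t\,\triangle\, S_{k_t}|=o_P(s)$, uniformly in $(S_1,\ldots,S_r)$.*

*(ii) If $r=1$ and $\kappa I_1>2$, there is an estimator $f$ of degree $O(L)$ with $\mathsf E\|f-1_S\|^2=o(s)$.*

The next theorem is our main result.

**Theorem 3.2.** *Suppose that Assumptions 1–3 hold. Let $B$ be a nonempty set of types such that*

$$
\kappa\max_{k\in B}I_k(B)<2. \tag{3.1}
$$

*There is a constant $c>0$ such that, for every set $A$ of types,*

$$
\inf_{f\text{ of degree at most }s^c}\mathsf E\|f-1_{S_A}\|^2\ \ge\ |S_{A\cap B}|-o(s). \tag{3.2}
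$$

**Remark 3.1.** The zero estimator has error $|S_{A\cap B}|$ on $S_{A\cap B}$, so (3.2) says that no fixed proportion of these covariates can be located. The set $A$ may consist of all types, the constant types or the functional types.

The two theorems fit together. If $\kappa I^*>2$, screening specifies the whole structure up to $o_P(s)$ errors. If $\kappa I^*<2$, then (3.1) holds for some $B_t$, and a fixed proportion of the structure is out of reach. More precisely, suppose that $t^*\le r$ and $\kappa I_{t^*}\ne2$. Then screening finds all types outside $B_{t^*}$, and low-degree estimators find none of those inside it.

**Remark 3.2.** Polynomials of degree $O(\log d)$ are a standard model for efficient estimators [Schramm and Wein (2022)]. Theorem 3.2 allows a much larger degree whenever $\log d=s^{o(1)}$. For $r=1$, part (ii) of Theorem 3.1 then shows that the low-degree error jumps from $(1-o(1))s$ to $o(s)$ at $n^*$. Theorem 3.2 is unconditional, but it concerns this class of estimators only. For instance, lattice methods can exploit exponentially small noise [Zadik and Gamarnik (2018)].

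We next consider the linear model

$$
y=s^{-1/2}\sum_{j\in S}x_j+\sigma\varepsilon,\qquad\varepsilon\sim\mathsf N(0,1), \tag{3.3}
$$

for which $n^*=2(1+\sigma^2)sL$. Part (ii) of the following proposition is a standard bound, included to show that the obstruction is computational.

**Proposition 3.1.** *Consider model (3.3), where $\sigma$ may depend on $n$.*

*(i) Under Assumption 3 with $\kappa<2$, there is $c>0$ such that every estimator of degree at most $s^c$ has $\mathsf E\|f-1_S\|^2\ge(1-o(1))s$, uniformly over $s^{-c}\le\sigma\le1$.*

*(ii) Suppose that $s,L\to\infty$ and $n\log\{1+1/(2\sigma^2)\}\ge(2+\epsilon)sL$ for a fixed $\epsilon>0$. Then the least squares choice $\widehat S$ among all sets of size $s$ in (3.3) satisfies $|\widehat S\,\triangle\, S|=o_P(s)$.*

In particular, when $s=d^\vartheta$ and $\sigma=s^{-c}$, exhaustive search needs $O(s)$ observations. Low-degree estimators need $(2-o(1))s\log(d/s)$.

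Our last result concerns arbitrary algorithms. In the problem $\mathrm{NSPCA}(N,M,s,\rho)$, we observe $N$ independent vectors in $\mathbb R^M$ and test

$$
H_0:\mathsf N(0,I_M)\qquad\text{against}\qquad H_1:\mathsf N(0,I_M-\rho vv^{\mathrm T}).
$$

Here $v=s^{-1/2}1_{S'}$, and $S'$ is a uniformly distributed set of size $s$.

**Theorem 3.3.** *Consider model (3.3) with fixed $\sigma>0$. Fix $\epsilon\in(0,1)$ and put $\rho=1/(1+\sigma^2)$. Suppose that*

$$
s\to\infty,\qquad s\le M\le d^{\epsilon^2/1000},\qquad 2\le n\le(2-\epsilon)(1+\sigma^2)sL.
$$

*Suppose that an algorithm returns a set $\widehat S$ of size at most $s$, and that $\mathsf P(|\widehat S\cap S|\ge as)\ge p$ for constants $a,p>0$.*

*Then there is a test for $\mathrm{NSPCA}(n+s-1,M,s,\rho)$ whose size tends to zero and whose power is at least $p\sqrt{1-\rho}-o(1)$. It uses one call to the algorithm and polynomially many further arithmetic operations and random draws.*

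**Remark 3.3.** This testing problem was studied by Brennan and Bresler (2020). It is conjectured to require about $s^2$ observations for polynomial-time tests when $M$ is large. Kelner et al. (2024) and Buhai, Ding and Tiegel (2024) give evidence for constant $\rho$ and randomly signed $v$, and deduce hardness of regression with dependent covariates.

We need the version with equal signs, which is formally a stronger hypothesis, but only for very small samples. Take $M=s^3$ and let $d$ be a large power of $s$. It suffices that no polynomial-time test has a constant advantage with $O(s\log s)$ observations. Under this hypothesis, no polynomial-time method finds a fixed proportion of $S$ with probability bounded away from zero below $(1-\epsilon/2)n^*$. This includes the LASSO followed by any polynomial number of SCAD refinements. We have proved the reduction only for model (3.3) and in the stated range of $s$.

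## 4. Examples

**Example 4.1 (Varying coefficient models).** Let $y=\eta+\sigma\varepsilon$ with standard normal $\varepsilon$. Then

$$
\zeta_B=\frac{y-(\eta-\eta_B)}{\sigma_B^2(U)+\sigma^2},\qquad I_k(B)=\mathsf E\Big[\frac{\phi_k^2(U)}{\sigma_B^2(U)+\sigma^2}\Big].
$$

The undiscovered covariates act exactly as additional noise.

Suppose that half of the significant covariates have the constant profile $2$, and half have a nonconstant profile with values $\pm1$. Then $I_1=4/(2.5+\sigma^2)$ and $I_2=1/(0.5+\sigma^2)$. For $\sigma^2=1$, the constant coefficients become accessible at $\kappa=7/4$ and the functional ones at $\kappa=3$. For $\sigma^2<1/6$ we have $I_2>I_1$, so the whole structure appears at once.

**Example 4.2 (Logistic regression).** Let $r=1$, let $\mu$ be the logistic function, and let $Z\sim\mathsf N(0,1)$ be independent of $U$. Then

$$
I^*=4\,\mathsf E\Big[\phi_1^2(U)\big\{\mathsf E[\dot\mu(\phi_1(U)Z)\mid U]\big\}^2\Big].
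$$

For a constant profile tending to infinity, $I^*\to2/\pi$ and $n^*/(sL)\to\pi$.

## Appendix A: Assumptions

**Assumption 1.** For every $y$, the function $\ell(\cdot,y)$ is finite, concave and continuously differentiable on $\mathbb R$. All moments of $q(\eta,y)$ under the model are finite.

**Assumption 2.** The profiles are nonzero and pairwise distinct in $L_2(\mathsf P_U)$. For every nonempty $B$, $\mathsf E(\zeta_B^2\mid U)>0$ almost surely.

**Assumption 3.** We have $s\to\infty$ and $n/(sL)\to\kappa\in(0,\infty)$. For some $\gamma>0$, $\gamma\log s\le L\le s^{1-\gamma}$.

**Remark A.1.** Assumption 1 holds for normal, logistic and Poisson regression with canonical links. For these models $\mathsf E(y\zeta_B\mid U)=\mathsf E(yq\mid U)>0$, which gives the second part of Assumption 2. Assumption 3 allows $s=d^\vartheta$ for any $\vartheta\in(0,1)$, and also $d=\exp(n^\tau)$ for any $\tau\in(0,1/2)$. No smoothness of the profiles is needed.

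## Appendix B: Proofs of the main results

We write $\mathbf X=(x_{ij})$ for the $n\times d$ design matrix.

### Proof of Theorem 3.1

(i) Fix $t<t^*$, with $B=B_t$ and $k=k_t$. Choose $\nu>0$ so that (2.4) also holds with $\lambda_t\pm\nu$ in place of $\lambda_t$. Define the ideal weights and scores

$$
u_i=\phi_k(U_i)\psi_t(O_{B,i}),\qquad T_j=\frac{\sqrt s}{n}\sum_iu_ix_{ij}.
$$

For $j\notin S$, conditionally on $u=(u_i)$, the score $T_j$ is centred normal with variance

$$
\frac{s\|u\|^2}{n^2}=\frac{V(\psi_t)+o_P(1)}{\kappa L}.
$$

By (2.4), on an event determined by $u$ whose probability tends to one,

$$
\mathsf P(T_j>\lambda_t-\nu\mid u)\le e^{-(1+c)L}. \tag{B.1}
$$

Since $de^{-L}=s$, only $o_P(s)$ insignificant indices have $T_j>\lambda_t-\nu$.

Let $j\in S_l$ with $l\in B$. Gaussian regression of $x_j$ on $\eta_B$, together with Lemma C.1, gives

$$
\mathsf E(x_j\mid O_B)=s^{-1/2}\phi_l(U)\zeta_B.
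$$

Hence $\mathsf ET_j=\theta_l(\psi_t)$ and $\operatorname{Var}T_j\le Cs/n\to0$. Apart from $o_P(s)$ exceptions, therefore, $T_j>\lambda_t+\nu$ on $S_k$ and $T_j<\lambda_t-\nu$ on $S_B\setminus S_k$.

It remains to compare $\widehat T_j$ with $T_j$. A fixed set $H$ of $s$ columns satisfies

$$
\mathsf P(\|\mathbf X_H\|_{\rm op}>\sqrt n+\sqrt s+z)\le e^{-z^2/2}.
$$

There are at most $e^{s(L+1)}$ such sets. Thus, with probability tending to one,

$$
\max_{|H|\le s}\|\mathbf X_H\|_{\rm op}\le C\sqrt n. \tag{B.2}
$$

Assume inductively that the earlier rounds made $o_P(s)$ errors. By (B.2), the vector $(\widehat o_i)$ is within $o_P(\sqrt n)$ of $(\eta_i-\eta_{B,i})$. Since $\psi_t$ is Lipschitz, the actual weights are within $o_P(\sqrt n)$ of $u$. Applying (B.2) again gives

$$
\max_{|H|\le s}\sum_{j\in H}(\widehat T_j-T_j)^2=o_P(s).
$$

So $|\widehat T_j-T_j|>\nu$ for only $o_P(s)$ indices. Only $o_P(s)$ indices of earlier types remain unselected, and only $o_P(s)$ indices were selected wrongly before. This completes the induction.

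(ii) Here $T_j$ is linear in $\mathbf X$, with coefficients depending only on $(U_i,y_i)_{i\le n}$. Since the weights are bounded, Hoeffding's inequality shows that the event used in (B.1) fails with probability at most $e^{-cn}$. Also, $T_j$ has bounded mean and is sub-Gaussian with variance parameter $C/L$.

We use the following fact [Gilyén et al. (2019)]. For $\delta,\delta'\in(0,1/2)$, there is a polynomial of degree $O\{\delta^{-1}\log(1/\delta')\}$ which is bounded by one on $[-1,1]$ and is within $\delta'$ of $\operatorname{sign}(x)$ for $\delta\le|x|\le1$.

After rescaling, for any large constant $A_0$ we obtain a polynomial $P$ of degree at most $C_1A_0L$, with $C_1$ independent of $A_0$. It takes values in $[0,1]$ on $[-A_0,A_0]$, and is within $e^{-L}$ of $1\{x>0\}$ for $\nu\le|x|\le A_0$. For $|x|>A_0$, Chebyshev's growth bound gives

$$
|P(x)|\le(2|x|/A_0)^{C_1A_0L}\le e^{2C_1L|x|}.
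$$

Put $f_j=P(T_j-\lambda_1)$. If $A_0$ is large enough, the sub-Gaussian tail shows that the event $|T_j-\lambda_1|>A_0$ contributes at most $e^{-2L}$ to $\mathsf Ef_j^2$. Thus $\mathsf Ef_j^2=o(e^{-L})$ for $j\notin S$, and $\mathsf E(f_j-1)^2=o(1)$ for $j\in S$. Summing over $j$ proves (ii). ∎

### Proof of Theorem 3.2

We construct the data together with side information. We then bound the conditional error of every polynomial.

**Step 1: Blocks.** Let $m=|S_B|$. Split the $d-s$ insignificant indices at random into $m$ groups, whose sizes are fixed in advance and differ by at most one. Assign a type $k(b)\in B$ to group $b$ in advance, using type $k$ exactly $\pi_ks$ times. Add to each group $b$ one index $J_b\in S_{k(b)}$, drawn without replacement. The resulting blocks have at least $(d-s)/s=e^L-1$ elements.

Let $\mathcal F_0$ be generated by the blocks, the pairs $(U_i,y_i)$, and the sets $S_k$ with $k\notin B$ together with their columns. The law of these data is the same for every value of $J=(J_b)$. Hence, given $\mathcal F_0$, the $J_b$ are independent and uniform on their blocks.

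Put

$$
c_{ib}=\frac{\phi_{k(b)}(U_i)}{\sqrt s\,\sigma_B(U_i)},
$$

with $c_{ib}=m^{-1/2}$ if $\sigma_B(U_i)=0$. Then

$$
\sum_bc_{ib}^2=1,\qquad c_{ib}^2\le C/s. \tag{B.3}
$$

Let $v_i$ be the unit vector with entry $c_{ib}$ at $J_b$ and zeros elsewhere. Put $Z_i=\sum_bc_{ib}x_{iJ_b}$, so that $\eta_{B,i}=\sigma_B(U_i)Z_i$.

Given $\mathcal F_0$ and $J$, the $Z_i$ are independent. They have the densities in Lemma C.1, which do not depend on $J$, and means $\bar z_i=\sigma_B(U_i)\zeta_{B,i}$. The rows of $\mathbf X$, restricted to the blocks, can be generated as

$$
X_i=G_i+(Z_i-v_i^{\mathrm T}G_i)v_i, \tag{B.4}
$$

where $G$ is an independent standard normal matrix with rows $G_i$.

Adding $\bar z_iv_i$ to $G_i$ does not change (B.4). We make this addition. The columns of $G$ are still independent. Column $J_b$ now has law $\mathsf N(g_b,I_n)$, where

$$
g_b=(\bar z_ic_{ib})_{i\le n}=s^{-1/2}\big(\zeta_{B,i}\phi_{k(b)}(U_i)\big)_{i\le n},
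$$

and the other columns have law $\mathsf N(0,I_n)$. Write $g_b=\mu_be_b$, with $\mu_b\ge0$ and $\|e_b\|=1$.

There are at most $r$ distinct vectors $g_b$, and $\mu_b^2/L\to\kappa I_{k(b)}(B)$ in probability. By (3.1), there is a constant $\varrho<\sqrt2$ such that

$$
\mathsf P\big(\max_b\mu_b\le\varrho\sqrt L\big)\to1. \tag{B.5}
$$

Fix $\nu>0$ and $\delta\in(0,1)$ with $(\varrho+\nu)^2<2(1-\delta)$.

**Step 2: Lists.** Put

$$
\Gamma_b=I_n-(1-\delta)e_be_b^{\mathrm T},\qquad \alpha(h)=\sqrt\delta\exp\Big\{-\frac{h^2}{2(1-\delta)}\Big\}.
$$

The ratio of the $\mathsf N(h,\delta)$ density to the $\mathsf N(0,1)$ density has maximum $1/\alpha(h)$. Hence there is a probability measure $Q_{b,h}$ such that

$$
\mathsf N(0,I_n)=\alpha(h)\,\mathsf N(he_b,\Gamma_b)+\{1-\alpha(h)\}Q_{b,h}. \tag{B.6}
$$

Independently for each block, draw $h_b\sim\mathsf N(\mu_b,1-\delta)$. Form a list $\mathcal C_b$ containing $J_b$ and, independently with probability $\alpha(h_b)$, each other member of the block. Draw the columns of $G$ in the list from $\mathsf N(h_be_b,\Gamma_b)$, and the other columns in the block from $Q_{b,h_b}$, all independently. By (B.6), $G$ has exactly the required law.

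Let $\mathcal F$ be generated by $\mathcal F_0$, the $h_b$, the lists and all columns outside the lists. The probability of obtaining a given list is the same whichever of its members is $J_b$. Consequently, given $\mathcal F$:

- the $J_b$ are independent and uniform on the $\mathcal C_b$;
- the list columns of $G$ are independent, with law $\mathsf N(h_be_b,\Gamma_b)$ in list $b$;
- these columns, $J$ and $(Z_i)$ are mutually independent, and (B.4) holds.

**Step 3: A good event.** Define

$$
R=\sum_b|\mathcal C_b|^{-1},\qquad \bar R=\max(R,1),\qquad \tau_i=\sum_b(h_b-\mu_b)e_{bi}c_{ib}.
$$

If $W$ is binomial with parameters $N-1$ and $\alpha$, then $\mathsf E(1+W)^{-1}\le1/(N\alpha)$. On the event in (B.5), this gives

$$
\mathsf E(|\mathcal C_b|^{-1}\mid\mathcal F_0)\le2e^{-\nu^2L/2}+\frac1{(e^L-1)\,\alpha((\varrho+\nu)\sqrt L)}\le e^{-2c_0L}
$$

for some $c_0>0$ and all large $n$. By (B.3), we also have

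$$
\mathsf E(\|\tau\|^2\mid\mathcal F_0)\le\sum_{b,i}e_{bi}^2c_{ib}^2\le C.
$$

Markov's inequality and Assumption 3 now give a constant $c_1>0$ such that, with probability tending to one,

$$
R\le se^{-c_0L},\qquad \omega:=\max\Big\{\frac{\|\tau\|^2}{s},\frac{n\bar R}{s^2}\Big\}\le s^{-c_1}. \tag{B.7}
$$

Let $\Lambda$ be the largest of $\delta^{-1/2}$ and the suprema of the conditional densities of $Z_1,\ldots,Z_n$. By Lemma C.1, these suprema are bounded by identically distributed variables whose law is fixed and has all moments finite. Since $n\le s^2$ eventually,

$$
\mathsf P(\Lambda\le s^{c_1/20})\to1. \tag{B.8}
$$

Let $\mathcal E\in\mathcal F$ be the event on which the inequalities in (B.7) and (B.8) hold. In Steps 4–6 we work on $\mathcal E$, and all expectations are conditional on $\mathcal F$. In these steps $\mathbf X$ denotes the list columns only.

**Step 4: The generating function.** Let $\xi$ be a matrix of the same size as $\mathbf X$, with columns $\xi_j$. Put

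$$
Y_b=\xi_{J_b},\qquad w_i=\sum_bc_{ib}Y_{ib},\qquad w^b=(c_{ib}w_i)_{i\le n}.
$$

By (B.4),

$$
\langle\xi,\mathbf X\rangle=\langle\xi,G\rangle-\sum_b\langle w^b,G_{\cdot J_b}\rangle+\sum_iw_iZ_i.
$$

By (B.3) and the definition of $g_b$,

$$
\sum_b\langle w^b,Y_b\rangle=\sum_b\|w^b\|^2=\|w\|^2,\qquad\sum_b\mu_b\langle w^b,e_b\rangle=\sum_i\bar z_iw_i.
$$

The Gaussian moment generating function therefore gives

$$
\mathsf E(e^{\langle\xi,\mathbf X\rangle}\mid J)=H(\xi)e^{\Psi},
$$

where $H(\xi)$ does not depend on $J$ and

$$
\begin{aligned}
\Psi={}&-\sum_i\tau_iw_i+(1-\delta)\sum_b\Big\{\langle w^b,e_b\rangle\langle Y_b,e_b\rangle-\tfrac12\langle w^b,e_b\rangle^2\Big\}\\
&+\sum_i\Big\{\log\mathsf Ee^{w_i(Z_i-\bar z_i)}-\tfrac12w_i^2\Big\}.
\end{aligned} \tag{B.9}
$$

Expand $\Psi=\sum_{k\ge1}\Psi_k$ into homogeneous parts,

$$
\Psi_k=\sum_{i_1,\ldots,i_k}\sum_{b_1,\ldots,b_k}A_k(\mathbf i;\mathbf b)\prod_{a=1}^kY_{i_ab_a},\qquad N_k^2=\max_{\mathbf b}\sum_{\mathbf i}A_k(\mathbf i;\mathbf b)^2.
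$$

We claim that the arrays $A_k$ can be chosen so that

$$
N_1^2\le C\|\tau\|^2/s,\qquad N_k^2\le n(C/s)^k\quad(k\ge2). \tag{B.10}
$$

The first bound follows from $A_1(i;b)=-\tau_ic_{ib}$.

The middle sum in (B.9) is quadratic. Up to constant factors, its two arrays are

$$
e_{bi}c_{ib}c_{ib'}e_{bi'}\qquad\text{and}\qquad c_{ib}c_{i'b'}\sum_{b''}e_{b''i}c_{ib''}e_{b''i'}c_{i'b''}.
$$

For fixed $b$ and $b'$, each has norm at most $C/s$ as an array in $(i,i')$. This follows from (B.3), $\|e_b\|=1$ and $m\le s$.

The last sum in (B.9) has no linear term. Its array of order $k$ is supported on $i_1=\cdots=i_k$. By Lemma C.1 and (B.3), its entries are at most $(C/\sqrt s)^k$ in absolute value. This proves (B.10).

**Step 5: Cumulants.** For $j\in\mathcal C_b$, let $\beta_j=1\{J_b=j\}$ and $p_j=1/|\mathcal C_b|$. As power series in $\xi$,

$$
\frac{\mathsf E[\beta_je^{\langle\xi,\mathbf X\rangle}]}{\mathsf Ee^{\langle\xi,\mathbf X\rangle}}=\frac{\mathsf E[\beta_je^\Psi]}{\mathsf Ee^\Psi}=\sum_{l\ge0}\frac1{l!}\operatorname{cum}(\beta_j,\underbrace{\Psi,\ldots,\Psi}_{l})=\sum_{k\ge0}\langle K_{j,k},\xi^{\otimes k}\rangle. \tag{B.11}
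$$

Here $K_{j,0}=p_j$. For $k\ge1$, $K_{j,k}$ is the sum of the coefficient arrays of

$$
\frac1{l!}\operatorname{cum}(\beta_j,\Psi_{k_1},\ldots,\Psi_{k_l})
$$

over the $2^{k-1}$ compositions $k_1+\cdots+k_l=k$.

Substitute $Y_{ib}=\sum_{j'\in\mathcal C_b}\xi_{ij'}\beta_{j'}$. Each entry of such an array is then a product of entries of $A_{k_1},\ldots,A_{k_l}$, multiplied by a cumulant of the form in Lemma C.3. Summing squares first over the row indices, and then over the column indices, bounds its squared norm by

$$
p_j^2(64k^3)^k\prod_{a=1}^l\big(N_{k_a}^2\bar R^{k_a-1}\big).
$$

By (B.10), $N_1^2\le C\omega\le C\omega^{1/2}$. For $k\ge2$, since $n\ge s$ eventually,

$$
N_k^2\bar R^{k-1}\le C^k\frac ns\Big(\frac{\bar R}s\Big)^{k-1}\le C^k\omega^{k-1}\le C^k\omega^{k/2}.
$$

It follows that

$$
\|K_{j,k}\|\le p_j\,(CD^3\omega^{1/2})^{k/2},\qquad 0\le k\le D. \tag{B.12}
$$

Multiply (B.11) by $\mathsf Ee^{\langle\xi,\mathbf X\rangle}$ and compare coefficients of $\xi$. For every polynomial $F$ of degree at most $D$, we obtain

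$$
\mathsf E[\beta_jF(\mathbf X)]=\sum_{k=0}^D\langle K_{j,k},\mathsf E\nabla^kF(\mathbf X)\rangle. \tag{B.13}
$$

**Step 6: Derivatives.** Condition also on $J$. For each $i$, let $V_i$ be the matrix whose $i$th row is $v_i^{\mathrm T}$ and whose other rows vanish. These matrices are orthonormal. By (B.4), the coordinate of $\mathbf X$ along $V_i$ is $Z_i$.

The projection of $\mathbf X$ on the orthogonal complement of the $V_i$ equals that of $G$. It is independent of $(Z_i)$ and Gaussian, with covariance at least $\delta$ times the identity on that complement. In a suitable orthonormal basis, $\mathbf X$ thus has independent log-concave coordinates with densities bounded by $\Lambda$.

Apply Lemma C.2 repeatedly to $F$ and its partial derivatives, and then average over $J$. This gives

$$
\|\mathsf E\nabla^kF\|^2\le\mathsf E\|\nabla^kF\|^2\le(C\Lambda^2D^7)^k\,\mathsf EF^2. \tag{B.14}
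$$

Take $D=\lfloor s^c\rfloor$ with $c=c_1/30$. Then $\Lambda^2D^{10}\omega^{1/2}\le s^{-c_1/15}\to0$. For large $n$, (B.12)–(B.14) yield

$$
|\mathsf E[\beta_jF]|\le p_j(\mathsf EF^2)^{1/2}\sum_{k=0}^D(C\Lambda^2D^{10}\omega^{1/2})^{k/2}\le2p_j(\mathsf EF^2)^{1/2}.
$$

Consequently,

$$
\mathsf E(F-\beta_j)^2\ge\mathsf EF^2-4p_j(\mathsf EF^2)^{1/2}+p_j\ge p_j-4p_j^2. \tag{B.15}
$$

**Step 7: Conclusion.** Given $\mathcal F$, each component of an estimator of degree $D$ is a polynomial of degree at most $D$ in the list columns. On a list with $k(b)\in A$, the target $1_{S_A}$ equals $\beta$. Sum (B.15) over these lists, and use $\sum_jp_j^2=R$. On $\mathcal E$ we obtain

$$
\mathsf E(\|f-1_{S_A}\|^2\mid\mathcal F)\ge|S_{A\cap B}|-4se^{-c_0L}.
$$

The error is nonnegative outside $\mathcal E$, and $\mathsf P(\mathcal E)\to1$. This proves (3.2). ∎

### Proof of Proposition 3.1

(i) Let $\rho=1/(1+\sigma^2)$ and $\mathbf y=(y_i)$. Given $y_i$, the variable $Z_i$ has law $\mathsf N(\rho y_i,1-\rho)$.

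The preceding proof uses the law of the response only in (B.5), (B.8) and the Taylor coefficient bound of Lemma C.1. The last of these has absolute constants. Moreover,

$$
\mu_b^2=\rho^2\|\mathbf y\|^2/s\le\{1+o_P(1)\}\kappa L,\qquad \Lambda\le C/\sigma,
$$

uniformly in $\sigma\le1$. Thus (B.5) holds because $\kappa<2$, and (B.8) holds when $\sigma\ge s^{-c_1/30}$.

(ii) Let $S'$ have size $s$, with $|S'\setminus S|=m$. Put $\Delta=s^{-1/2}(1_{S'}-1_S)$, so that $\|\Delta\|^2=2m/s$. The probability that $S'$ fits at least as well as $S$ is at most

$$
\mathsf Ee^{-\|\mathbf X\Delta\|^2/(8\sigma^2)}=\Big(1+\frac m{2s\sigma^2}\Big)^{-n/2}\le\Big(1+\frac1{2\sigma^2}\Big)^{-nm/(2s)}\le e^{-(1+\epsilon/2)mL}.
$$

The first inequality in this display uses concavity of the logarithm.

Fix $a\in(0,1)$. For $m\ge as$, there are at most $2^s\exp[m\{L+\log(e/a)\}]$ such sets. Since $L\to\infty$, the union bound over all $m\ge as$ tends to zero. ∎

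### Proof of Theorem 3.3

In model (3.3), put $v=s^{-1/2}1_S$. Given $\mathbf y$ and $S$, the rows of $\mathbf X$ are independent with laws $\mathsf N(\rho y_iv,I_d-\rho vv^{\mathrm T})$.

Let $\mathbf e=\mathbf y/\|\mathbf y\|$, and let the columns of $Q$ be an orthonormal basis of $\mathbf e^\perp$. Then

$$
z=\mathbf X^{\mathrm T}\mathbf e\sim\mathsf N(\mu1_S,I_d-\rho vv^{\mathrm T}),\qquad\mu=\rho\|\mathbf y\|/\sqrt s. \tag{B.16}
$$

Independently of $z$, the $n-1$ rows of $Q^{\mathrm T}\mathbf X$ are independent with law $\mathsf N(0,I_d-\rho vv^{\mathrm T})$.

*The reduction.* Reserve $s$ of the input observations. Embed the $M$ coordinates into $\{1,\ldots,d\}$ by a uniformly random injection, with image $\mathcal C$. Pad the other $n-1$ observations with independent standard normal entries, obtaining an $(n-1)\times d$ matrix $W$.

Draw $\mathbf y\sim\mathsf N(0,(1+\sigma^2)I_n)$, and then $z\sim\mathsf N(\mu1_{\mathcal C},I_d)$ with $\mu$ as in (B.16). Run the algorithm on $\mathbf y$ and

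$$
\mathbf X=\mathbf ez^{\mathrm T}+QW,
$$

with independently generated index variables.

*The law under $H_1$.* Let $S$ be the image of $S'$, which is uniformly distributed. Given $S$, the matrix $W$ has the correct law and is independent of $\mathcal C\setminus S$. We next show that the shifts of $z$ on $\mathcal C\setminus S$ are negligible in total variation.

With probability tending to one, $\mu^2\le(2-\epsilon/2)\log d$. Condition on such a $\mathbf y$ and on $S$. Put $z_0=(\epsilon/16)\sqrt{\log d}$. Replace the law $\mathsf N(\mu,1)$ of each shifted coordinate outside $S$ by its conditional law given a value at most $\mu+z_0$. This changes the joint law by at most

$$
Me^{-z_0^2/2}\le d^{\epsilon^2/1000-\epsilon^2/512}\to0.
$$

The truncated law has density, relative to $\mathsf N(0,1)$, at most

$$
2\exp(\mu^2/2+\mu z_0)\le2d^{1-\epsilon/8}=:\Lambda_0.
$$

Let $N_0$ be the size of the intersection of two independent copies of $\mathcal C\setminus S$. The second moment of the likelihood ratio of $z_{S^c}$, relative to the standard normal law, is at most

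$$
\mathsf E\Lambda_0^{N_0}\le\Big(1+\frac{M\Lambda_0}{d-s}\Big)^M\le\exp\Big(\frac{M^2\Lambda_0}{d-s}\Big)\to1.
$$

Here we used the fact that a hypergeometric moment generating function is bounded by the corresponding binomial one [Hoeffding (1963)].

Up to $o(1)$ in total variation, therefore, the generated $(S,\mathbf X,\mathbf y)$ differs from the model in only one respect: the conditional variance of $v^{\mathrm T}z$ is $1$ instead of $1-\rho$. The density of the model relative to this modified law is at most $(1-\rho)^{-1/2}$. Hence $|\widehat S\cap S|\ge as$ with probability at least $p\sqrt{1-\rho}-o(1)$.

*The test.* If $\widehat S\cap\mathcal C$ is empty, accept $H_0$. Otherwise, let $\widehat v$ be its normalised indicator vector, expressed in the original $M$ coordinates. Reject if the mean square of the $s$ reserved observations along $\widehat v$ is below $1-\rho a^2/2$.

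Under $H_0$, this mean square has law $\chi_s^2/s$. Under $H_1$, on the event $|\widehat S\cap S|\ge as$, it has law $\varsigma^2\chi_s^2/s$ with $\varsigma^2\le1-\rho a^2$. Since $s\to\infty$, the result follows. ∎

## Appendix C: Auxiliary results

**Lemma C.1.** *Let $Z\sim\mathsf N(0,1)$ be independent of $(U,\eta-\eta_B)$, with $\eta_B=\sigma_B(U)Z$. Under Assumption 1, the conditional density $g$ of $Z$ given $O_B$ is log-concave, and*

$$
\mathsf E(Z\mid O_B)=\sigma_B(U)\zeta_B,\qquad\sup g\le\mathsf E\{|Z|+\sigma_B(U)|q(\eta,y)|\mid O_B\}.
$$

*The $k$th Taylor coefficient at zero of $w\mapsto\log\mathsf E[e^{w\{Z-\mathsf E(Z\mid O_B)\}}\mid O_B]$ is at most $C^k$ in absolute value, for an absolute constant $C$.*

*Proof.* With $o=\eta-\eta_B$, we have

$$
g(z)\propto\exp\{-z^2/2+\ell(o+\sigma_Bz,y)\},\qquad \dot g=(-z+\sigma_Bq)g.
$$

The density is log-concave and vanishes at infinity. The first two statements follow from $\int\dot g=0$ and $\sup g\le\int|\dot g|$.

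Every exponential tilt of $g$ is a log-concave function multiplied by the standard normal density. It therefore has variance at most one [Brascamp and Lieb (1976)]. Hence the centred moment generating function is at most $e^{w^2/2}$ for real $w$.

It follows that this function is within $1/2$ of one on a complex disc of absolute radius. Its logarithm is analytic and bounded by one on that disc. Cauchy's estimate completes the proof. ∎

**Lemma C.2.** *Let $W$ have independent coordinates with log-concave densities bounded by $\Lambda$. For every polynomial $F$ of degree at most $D$, where $D\ge1$,*

$$
\mathsf E\|\nabla F(W)\|^2\le C\Lambda^2D^7\,\mathsf EF^2(W),
$$

*with $C$ an absolute constant.*

*Proof.* First consider one coordinate, with density $g$ and maximum $g_0$. Let $l$ be the length of the interval $\{g\ge g_0/e\}$. By log-concavity, $\{g\ge g_0e^{-t}\}$ has length at most $l\max(1,t)$. Integrating over levels gives $1\le2g_0l$, so $l\ge l_0:=1/(2\Lambda)$.

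If $g(x)>0$, the interval $\{g\ge g(x)/e\}$ contains both $x$ and $\{g\ge g_0/e\}$. It therefore contains an interval $H_x$ of length $l_0$ with $x\in H_x$.

On such an interval, a polynomial $P$ of degree at most $D$ satisfies the classical Markov and Nikolskii inequalities

$$
\sup|\dot P|\le\frac{2D^2}{l_0}\sup|P|,\qquad\sup P^2\le\frac{(D+1)^2}{l_0}\int_{H_x}P^2.
$$

Hence

$$
g(x)\dot P(x)^2\le CD^6l_0^{-3}\int_{|z-x|\le l_0}P(z)^2g(z)\,dz.
$$

Integrating over $x$, with $P$ replaced by $P-\mathsf EP$, gives $\mathsf E\dot P^2\le C\Lambda^2D^6\operatorname{Var}P$.

Apply this to each coordinate, conditionally on the others. Each term in the Hoeffding decomposition of $F$ involves at most $D$ coordinates. The expected conditional variances therefore sum to at most $D\,\mathsf EF^2$. ∎

**Lemma C.3.** *Let $J_b$ be independent and uniform on disjoint finite lists $\mathcal C_b$. Define $\beta_j$, $p_j$ and $\bar R$ as in the proof of Theorem 3.2. For a tuple $\mathbf j$, let $\beta_{\mathbf j}$ be the product of the corresponding indicators. If $k_1,\ldots,k_l\ge1$ have sum $k$, then*

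$$
\sum_{\mathbf j_1,\ldots,\mathbf j_l}\operatorname{cum}(\beta_j,\beta_{\mathbf j_1},\ldots,\beta_{\mathbf j_l})^2\le p_j^2(64k^3)^k\bar R^{k-l},
$$

*where $\mathbf j_a$ ranges over all tuples of length $k_a$.*

*Proof.* The expectation of a product of distinct indicators is either zero or the product of their probabilities. The moment–cumulant formula thus bounds each cumulant in absolute value by

$$
(k+1)^{k+1}\prod_{j'}p_{j'},
$$

where the product is over the distinct indices that occur, including $j$. Note that $(k+1)^{2k+2}\le(16k^2)^k$.

A joint cumulant vanishes if its arguments split into two independent groups. In a nonzero term, we can therefore order the arguments, starting with $\beta_j$, so that each shares a list with an earlier one. The tuple $\mathbf j_a$ then introduces at most $k_a-1$ new lists. So at most $k-l$ lists occur besides the list of $j$.

It remains to sum $\prod_{j'\ne j}p_{j'}^2$ over such tuples. Read the $k$ positions in their original order, and mark those at which a new list appears. There are at most $2^k$ choices for the marked positions, and at most $k-l$ positions are marked.

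At a marked position, the total weight of the choices is at most $\sum_{j'}p_{j'}^2\le\bar R$. At an unmarked position, there are at most $k$ previously used indices, each of weight one. There are also at most $k$ previously used lists, whose unused indices have total weight at most one per list. The sum is therefore at most $2^k(2k)^k\bar R^{k-l}$, which proves the lemma. ∎
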